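\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemm}{Lemma}
\newtheorem{pkt}{}[section]
\newcommand{\bpk}{\begin{pkt}\rm }
\newcommand{\epk}{\end{pkt}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\p}{{\bf p}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\eps}{\epsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\tG}{\tilde G}

\begin{document}
\title{Gauge fields as classical limits of Zariski geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zilber obtained two $U(1)$-gauge fields as limits of nonclassical Zariski curves. We determine which gauge fields with compact connected structure group arise in this way. The limits of Heisenberg covers of the affine line, the torus and elliptic curves are exactly the Yang--Mills fields whose abelian part satisfies a quantisation condition. If all finite covers are allowed there is no restriction: every connection over every smooth complex quasi-projective variety is a limit of nonclassical Zariski geometries, and one sequence of groups in each dimension serves for all of them.
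\end{abstract}

\section{Introduction}

Hrushovski and Zilber [HZ] proved that a non-linear Zariski curve is a finite cover of an algebraic curve, and showed that the cover itself need not be algebraic. Their examples come from a group $G$ of automorphisms of the base and a finite extension $\tG$ of $G$ which acts on the cover.

Zilber [Z] studied the case where $G=\Z^2$ acts by translations on the affine line or the torus and $\tG=\tG_N$ is the integer Heisenberg group with its centre reduced modulo $N$. He represented these curves by means of operator algebras and then let $N$ tend to infinity. In the Hausdorff metric the fibres turn into circles, and powers of the two generators turn into parallel transport for a connection. This gives two $U(1)$-gauge fields, over $\C$ and over $\C^*$, each of constant curvature with respect to the invariant area form.

Further nonclassical geometries and obstructions to their algebraicity are studied in [SSZ] and [S]. We know of no later work which enlarges the class of gauge fields obtained in [Z]. The approximation of compact Lie groups by finite groups in [Z2] uses a different, local, notion of limit. The discretisation of gauge fields in [BK] is also of a different kind, and concerns $U(1)$-bundles without monopoles.

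The present paper replaces the two examples by a classification. Theorem~\ref{YM} deals with the groups $\tG_N$, over all three one-dimensional algebraic groups. A gauge field with nontrivial compact connected structure group $K$ and curvature $F$ is a limit of these covers {\em if and only if it solves the Yang--Mills equation and $\exp(\tau F)\in[K,K]$ for some $\tau>0$.} The second condition holds automatically over elliptic curves, and also when $K$ is semisimple or $K=U(n)$. So the field equation is forced by the group law, while the gauge group may be nonabelian although the deck groups are cyclic.

Theorem~\ref{univ} answers the general question. In each dimension there is one sequence of finite extensions of a lattice such that {\em every gauge field, over every smooth complex quasi-projective variety of that dimension, is a limit of the corresponding nonclassical Zariski geometries.} The bundle, the connection and the compact group (of positive dimension) are arbitrary. The convergence is uniform, with no bound on the curvature, and the action of $K$ is itself a limit of deck transformations.

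For connected $K$ over $\C^n$, $\PP^n$, $\C^*$ and elliptic curves, parallel transport is approximated by definable bijections, as in [Z]. A general variety has too few automorphisms for this, and there we use branches of definable correspondences.

The main step in Theorem~\ref{univ} is a statement about lattice gauge fields (Proposition~\ref{key}). There is a finite periodic cover of the grid $\Z^r$ on which all $K$-valued lattice fields, periodic or not, are gauge equivalent to uniformly small ones. Its proof combines three known ideas. Translations of a compact group are approximated by permutations through Hall's marriage theorem, as in Glebsky and Gordon [GG]; see also Kerr and Nowak [KN]. Partial bijections of a finite set are completed to permutations, as in the classical proof that free groups are residually finite. Finally the grid is coloured by well separated blocks, as in Gromov's asymptotic dimension [G].

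\section{Nonclassical covers}

\bpk\label{constr} {\bf The construction.}
Let $A$ be either $\C^\nu$ or, with $\nu=1$, the quotient $\C/L$ by a discrete subgroup. We regard $A$ as an algebraic group, so that for $\nu=1$ it is the affine line, the torus or an elliptic curve. Put $r=2\nu$ and let $e_1,\dots,e_r$ be the standard real basis of $\C^\nu$.

Positive reals $a_1,\dots,a_r$ are called {\bf steps} if the map ${\bf m}\mapsto\sum m_ja_je_j$ embeds $\Z^r$ in $A$. This holds whenever the $a_j$ avoid a certain countable set, which is empty for $A=\C^\nu$. By an {\bf extension} we mean an exact sequence
$$1\to H\to\tG\stackrel{\pr}{\longrightarrow}\Z^r\to 1,\qquad H\mbox{ finite},$$
together with lifts $u_1,\dots,u_r$ of the basis of $\Z^r$. For $g\in\tG$ we write $\bar g$ for the vector $\sum m_ja_je_j$, where ${\bf m}=\pr\,g$.

Choose a set $S\subseteq A$ of representatives of the $\Z^r$-orbits. The cover of [HZ] is $\tilde A=\tG\times S$, with the left action of $\tG$ and the projection $\p(g,\zeta)=\zeta+\bar g$.

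We also need its pull-backs. Let $B$ be a smooth irreducible quasi-projective variety and $\phi:B\to D$ a finite \'etale map onto a Zariski open subset $D$ of $A$. Set
$$X=\{(x,t)\in B\times\tilde A:\ \phi(x)=\p(t)\},\qquad \p(x,t)=x.$$
A subset of $X^n$ is {\bf closed} if it is defined by a positive Boolean combination of conditions
$$(x_1,\dots,x_n)\in Y\ \ (Y\mbox{ Zariski closed}),\qquad t_j=gt_i,\qquad t_i=c,$$
where $g\in\tG$ and $c\in\tilde A$. The dimension of a closed set is that of its image in $B^n$. For $B=A$ and $\phi={\rm id}$ this is the structure $\tilde A$ of [HZ] and [Z].
\epk

\bpk
The following adapts [HZ, Proposition 10.1] and [Z, Section 2] to pull-backs. The axioms of a Zariski structure are those of [Z1].

\begin{Prop}\label{zar}
$X$ is an irreducible presmooth Zariski structure of dimension $\nu$. If the extension does not split, then $X$ is not interpretable in an algebraically closed field.
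\end{Prop}

\pf Let $Y\subseteq B^n$ be closed and irreducible. Call an index $i$ {\em constant} if $\phi(x_i)$ is constant on $Y$. Call $i,j$ {\em linked} if $\phi(x_j)-\phi(x_i)$ is constant on $Y$ and lies in the image of $\Z^r$. A {\em cell} over $Y$ is a nonempty subset of $\p\inv(Y)$ obtained by prescribing $t_i$ for each constant $i$, and prescribing the element $g_{ij}$ with $t_j=g_{ij}t_i$ for each linked pair. The cells are closed and form a finite partition of $\p\inv(Y)$. Each cell maps onto $Y$, because one $t_i$ can be chosen freely in every nonconstant linked class.

A condition $t_j=gt_i$ or $t_i=c$ implies a closed condition on the $x_i$. If the latter holds on all of $Y$, then the former has constant truth value on each cell over $Y$. So a conjunction of basic conditions defines a union of cells over the components of the variety which it determines in $B^n$. Thus every closed set is a finite union of cells, and a proper closed subset of a cell over $Y$ lies over a proper closed subset of $Y$.

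It follows that the topologies are Noetherian, that the irreducible closed sets are the cells, and that proper closed subsets of a cell have smaller dimension. Also, no cell is a countable union of proper closed subsets. The set $X$ is the only cell over $B$, so it is irreducible. Cells over $Y$ and $Y'$ intersect in a union of cells over components of $Y\cap Y'$. As $B^n$ is smooth, this gives presmoothness.

Now project a cell $Z$ over $Y$ to some of the coordinates, and let $Y_1$ be the closure of the image of $Y$. For the remaining indices, ``constant'' and ``linked'' mean the same for $Y$ and for $Y_1$. Hence the image of $Z$ is the part of a single cell over $Y_1$ which lies above the image of $Y$. A nonempty fibre of $Z$ is a union of cells over the components of the corresponding fibre of $Y$, and every component occurs. So constructibility of projections and the axioms on dimensions of fibres pass from $B$ to $X$.

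Suppose that $X$ is interpretable in an algebraically closed field. Since $X$ interprets $B$ with its Zariski structure, it interprets $\C$, with the coordinates on $B$ and the map $\phi$ definable. An infinite field interpretable in an algebraically closed field is definably isomorphic to it [P, Theorem 4.15]. So the part of $\tilde A$ over $D$, which is a definable quotient of $X$, becomes a constructible set over $\C$. On it the projection and the partial action of each $g\in\tG$ are constructible.

Normalise $A$ in the function fields of the $\nu$-dimensional components of this set. We obtain a finite map $\hat A\to A$ and an action of $\tG$ on $\hat A$ which covers the translations, with $H$ simply transitive on a general fibre. The branch locus is invariant under $\Z^r$, whose orbits are Zariski dense, so it is empty. A component of $\hat A$ is therefore of the form $\C^\nu/L'$. Its stabiliser in $\tG$ acts on it faithfully by translations, and so is abelian. The stabiliser maps onto $\Z^r$, because $H$ is transitive on components. Hence the extension splits.\qed
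\epk

\bpk {\bf Coordinate algebras.}
The operator representation of [Z] extends to all the covers $\tilde A$. We record this briefly; it is not used later. The group $\tG$ is finitely generated with finite commutator subgroup, so it is virtually abelian and has a finite quotient $Q$ in which $H$ embeds. Put
$${\mathfrak X}=C_0(A\times Q),\qquad {\cal A}={\mathfrak X}\rtimes\tG.$$
The role of Zilber's band function is played by any $\tG$-equivariant map ${\rm bd}:A\to Q/H$. Such a map can be prescribed arbitrarily on $S$. The characters $(x,q)$ of $\mathfrak X$ with $qH={\rm bd}(x)$ form a free $\tG$-set whose fibres over $A$ are the $H$-orbits. This set is therefore a copy of $\tilde A$.

Since the orbits in $A$ are countable, we can choose ${\rm bd}$ so that this copy is dense in $A\times Q$. The representation of the $C^*$-algebra $\cal A$ on $\ell^2(\tilde A)$ is then a sum of regular representations induced from a dense set of characters. It is faithful, as $\tG$ is amenable.
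\epk

\section{The metric limit}

\bpk\label{frames} {\bf Frames.}
Let $M$ be a smooth connected complex quasi-projective variety of dimension $\nu\ge1$. A {\bf frame} on $M$ is a Riemannian metric together with a map $\phi:B\to D$ as in \ref{constr}, of one of the following two kinds.

(a) $M=B=D=A$, the metric is flat and $\phi={\rm id}$. This is the {\em standard} frame.

(b) $M$ is embedded in a projective space and has the induced Fubini--Study metric. The map $\phi$ is the restriction of a finite morphism $\bar M\to\PP^\nu$ from the closure of $M$. The nonempty Zariski open set $D\subseteq A=\C^\nu$ is such that $B=\phi\inv(D)$ is contained in $M$ and is \'etale over $D$.

Frames of kind (b) always exist, by Noether normalisation and generic smoothness.

\begin{Lemm}\label{short}
There is a function $\delta$, with $\delta(a)\to0$ as $a\to0$, such that every lift to $B$ of a straight segment in $D$ of length at most $a$ has length at most $\delta(a)$.
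\end{Lemm}

\pf Only (b) needs proof. The diameters of the lifts in projective space tend to $0$ uniformly. Otherwise a sequence of lifts would converge to a connected subset of $\bar M$ with more than one point, contained in a fibre of $\phi$.

Embed the projective space isometrically and semialgebraically in a Euclidean space, using Hermitian projectors. The lifts are connected components of members of one semialgebraic family of curves. So each of them splits into a bounded number of arcs on which all coordinates are monotone. Its length is then at most a fixed multiple of its diameter.\qed
\epk

\bpk\label{deflim} {\bf Gauge fields and convergence.}
Let $K$ be a compact Lie group of positive dimension, with a bi-invariant Riemannian metric $d_K$. We assume $K$ connected until \ref{disc}, except in Lemma~\ref{hall}. A {\bf gauge field} is a principal $K$-bundle $\pi:P\to M$ with a smooth connection.

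We give $P$ its natural (Kaluza--Klein) metric. In it the horizontal and vertical spaces are orthogonal and carry the metrics of $M$ and of $K$. The distance within a fibre is again written $d_K$. It is at least the distance in $P$, and it is preserved by parallel transport.

For $q\in P$ over $B$, let $U^j_sq$ be the parallel transport of $q$ along the lift of the segment from $\phi(\pi q)$ to $\phi(\pi q)+se_j$. It is defined when this segment lies in $D$. The partial maps $U^j_s$, $0\le s\le1$, determine the connection.

Their counterparts on $X$ are the partial maps
$$u_{j,s}(x,t)=(x',u_j^kt),\qquad k=\lfloor s/a_j\rfloor,$$
where $x'$ is the end of the lift, starting at $x$, of the segment from $\phi(x)$ to $\phi(x)+ka_je_j$. Again the segment is required to lie in $D$. We write $u_j$ for $u_{j,a_j}$. If $B=A$, as for standard frames and for $\PP^\nu$ with $\phi={\rm id}$, then $u_{j,s}$ is the definable bijection $u_j^k$. In general it is a branch of the closed correspondence $t'=u_j^kt$. Over a compact subset of $B$ and for small $s$, it is the part of that correspondence near the diagonal.

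Let $X_n$ be structures as in \ref{constr} over a fixed frame, with steps tending to $0$. The gauge field is a {\bf Hausdorff limit} of the $X_n$ if there are injections $\iota_n:X_n\to P$ with $\pi\iota_n=\p$ such that, in the Hausdorff distance,
\begin{itemize}
\item $\iota_n(X_n)$ tends to $P$;
\item the image of the graph of $u_{j,s}$ tends to the graph of $U^j_s$, for every $j$, uniformly in $s\in[0,1]$.
\end{itemize}
This is the notion of [Z, Section 4], with the natural metric of $P$ in place of the product metric on $\C\times S^1$. The two metrics are equivalent on bounded sets. We call the convergence {\bf fibrewise} if in addition the fibres of $X_n$ tend to the fibres of $P$, uniformly over $B$.
\epk

\bpk
It is enough to control single steps.

\begin{Lemm}\label{crit}
Let the steps of $X_n$ tend to $0$ and let $\eps_n>0$ tend to $0$. Suppose that there are maps $f_n:X_n\to P$, with $\pi f_n=\p$, such that

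{\rm (i)} the image of each fibre of $X_n$ is $\eps_n$-dense in the fibre of $P$;

{\rm (ii)} $d_K\big(f_n(u_jz),\,U^j_{a_j}f_n(z)\big)\le\eps_na_j$ whenever $u_jz$ is defined.

\noindent Then $P$ is a fibrewise Hausdorff limit of the $X_n$, by injections $\iota_n$ with $d_K(\iota_n,f_n)\le\eps_n$.
\end{Lemm}

\pf Drop the index $n$ and assume all $a_j\le1$. The fibres of $X$ are finite. So we can make $f$ into an injection $\iota$ by moving each value within its fibre by at most $\eps\min a_j$. Then (i) and (ii) hold for $\iota$ with $3\eps$. Since $B$ is dense in $M$, the set $\iota(X)$ tends to $P$.

Let $k=\lfloor s/a_j\rfloor$. Parallel transport is isometric on fibres, so the errors in (ii) add up to
$$d_K\big(\iota(u_{j,s}z),\,U^j_{ka_j}\iota(z)\big)\le3\eps ka_j\le3\eps .$$
By (i), the graphs of $u_{j,s}$ and $U^j_{ka_j}$ are therefore at distance $O(\eps)$.

The complement of $D$ has real codimension at least $2$, so a general line in the direction $e_j$ lies in $D$. Hence the domain of $U^j_s$ is dense in that of the continuous map $U^j_{ka_j}$. On the smaller domain the two maps differ by at most $\delta(a_j)$, by Lemma~\ref{short}. So their graphs are at distance at most $\delta(a_j)$.\qed
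\epk

\section{Limits of Heisenberg covers}

\bpk\label{model}
In this section $M=A=\C/L$ has the standard frame and $z=x+iy$ is the flat coordinate. We write $u,v$, $a,b$ and $U_s,V_s$ for the two generators, steps and flows. The flows are defined for all real $s$. A {\bf Heisenberg cover} is a curve $\tilde A$ constructed from a group
$$\tG_N=\langle u,v:\ w=uvu\inv v\inv\mbox{ is central},\ w^N=1\rangle,\qquad N\ge2 .$$
No lifts of the two basis vectors commute, so these curves are nonclassical by Proposition~\ref{zar}. For the line and the torus they are the series ${\rm P}_N$ and ${\rm T}_N$ of [Z].

The curvature of a gauge field is the equivariant function $F:P\to{\mathfrak k}={\rm Lie}\,K$ given by
\begin{equation}\label{curv}
U_sV_sU_{-s}V_{-s}\,q=q\exp\big(s^2F(q)+O(s^3)\big).
\end{equation}
On a surface, the {\bf Yang--Mills equation} says that $F$ is constant along horizontal curves; see [AB].

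Suppose that it holds. Pull $P$ back to $\C$, and trivialise it by transporting a point over $0$ along the real axis and then along vertical lines. In this trivialisation the $y$-component of the potential vanishes. The $x$-component vanishes for $y=0$, and its $y$-derivative is a constant $F_0\in\mathfrak k$. We obtain the model $\C\times K$ with
\begin{equation}\label{mod}
U_s(z,k)=(z+s,\ \exp(syF_0)k),\qquad V_s(z,k)=(z+is,\ k).
\end{equation}
The values of $F$ are the conjugates of $F_0$. The commutator $U_aV_bU_{-a}V_{-b}$ is left multiplication by $\exp(abF_0)$, and it commutes with both flows.

\begin{Theo}\label{YM}
Let $K$ be a nontrivial compact connected Lie group. A $K$-gauge field over the affine line, the torus or an elliptic curve is a Hausdorff limit of Heisenberg covers if and only if

{\rm (i)} it satisfies the Yang--Mills equation, and

{\rm (ii)} $\exp(\tau F)\in[K,K]$ for some $\tau>0$.

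\noindent In that case the convergence can be made fibrewise. For any sequence of covers converging to the field, with parameters $N_n,a_n,b_n$, condition {\rm (ii)} holds with $\tau=N_na_nb_n$ for all large $n$.
\end{Theo}
\epk

\bpk {\bf Necessity of (i).}
Let $P$ be a limit of Heisenberg covers, and let $u_s,v_s$ denote the maps of \ref{deflim}. If $\iota_n(z_n)\to q$, then convergence of graphs and continuity of the flows give
$$\iota_n(u_s^{\pm1}z_n)\to U_{\pm s}q,\qquad \iota_n(v_s^{\pm1}z_n)\to V_{\pm s}q\qquad(0\le s\le1).$$
Every $q\in P$ is such a limit. The element $u_sv_su_s\inv v_s\inv$ is central in $\tG_N$. Hence $U_sV_sU_{-s}V_{-s}$ commutes with $U_t$ and $V_t$ for $s,t\in[0,1]$. The flows also commute with the action of $K$. By (\ref{curv}) we get $F(U_tq)=F(V_tq)=F(q)$, which is (i).\qed
\epk

\bpk {\bf Necessity of (ii).}
We may now use the model (\ref{mod}). Its flows commute with the right action of $K$ and with the bundle maps
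$$(z,k)\mapsto(z+c,\ k),\qquad (z,k)\mapsto(z+ic,\ \exp(cxF_0)k)\qquad(c\in\R).$$
These are isometries, and together they act transitively. So the maps $U_s,V_s$, $|s|\le1$, are uniformly equicontinuous. Also, two points of one fibre which are close in the model are close for $d_K$, uniformly. Both facts pass to $P$, since $L$ is discrete. Convergence of graphs therefore gives
\begin{equation}\label{unif}
\sup_z d_K(\iota_n(uz),U_{a}\iota_n(z))\to0,\qquad \sup_z d_K(\iota_n(vz),V_{b}\iota_n(z))\to0 .
\end{equation}

Let $\chi:K\to\R/\Z$ be a character, and let $\chi(\exp tF_0)=t\beta$ with $\beta\in\R$. Fix a large $n$ and an element of $S$, with a lift $\zeta\in\C$. Represent $\iota_n(g,\zeta)$ in the model by $(\zeta+\bar g,k(g))$. Put $f(g)=\chi(k(g))$ and $y(g)={\rm Im}(\zeta+\bar g)$. By (\ref{unif}) there are real functions $\theta_u,\theta_v$ on $\tG_N$, of absolute value less than $1/10$, such that modulo $1$
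$$f(ug)-f(g)\equiv a\,y(g)\beta+\theta_u(g),\qquad f(vg)-f(g)\equiv\theta_v(g).$$
Define a real function $\eta$ on $\tG_N$ by
\begin{equation}\label{eta}
\eta(vug)=\theta_v(g)+\theta_u(vg)-\theta_u(g)-\theta_v(ug).
\end{equation}
Since $uv=wvu$, for every $g$ we have
\begin{equation}\label{wstep}
f(wg)-f(g)\equiv ab\beta+\eta(g).
\end{equation}
As $w$ is central and $y(wg)=y(g)$, it follows that
$$\eta(ug)-\eta(g)\equiv\theta_u(wg)-\theta_u(g).$$
The two sides differ by less than $1$, so they are equal as real numbers. The same holds with $v$ in place of $u$.

Let $\Delta({\bf m})$ be the sum of $\eta$ over the fibre $\pr\inv({\bf m})$. Summing the last equalities over a fibre shows that $\Delta$ is constant on $\Z^2$. Now sum (\ref{eta}) over all $g$ above an $R\times R$ square. The interior terms cancel, which gives $R^2|\Delta|\le RN$. As $R$ is arbitrary, $\Delta=0$. Summing (\ref{wstep}) over a fibre, we conclude that $Nab\beta\in\Z$.

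Finally, $[K,K]$ is the intersection of the kernels of finitely many characters. So $\exp(NabF_0)\in[K,K]$ for all large $n$.\qed
\epk

\bpk
For the converse we need two lemmas. The first shows that a small semisimple curvature can be gauged away up to a uniformly small error.

\begin{Lemm}\label{ss}
There is a constant $c=c(K)$ such that for each $E\in[\mathfrak k,\mathfrak k]$ there is a map $f:\C\to K$ satisfying, for all $z$ and all $s\ge0$,
$$d_K\big(f(z+s),\exp(syE)f(z)\big)\le c|E|^{1/2}s,\qquad d_K\big(f(z+is),f(z)\big)\le c|E|^{1/2}s .$$
\end{Lemm}

\pf The case $E=0$ is trivial, and by rescaling the plane we may assume $|E|=1$. We may also replace $K$ by the universal cover of $[K,K]$, which is compact.

For $n\in\Z$ choose $Y_n$ with $\exp Y_n=\exp(-nE)$ and $|Y_n|\le{\rm diam}\,K$. Define $h_n$ on the boundary of the unit square by
$$h_n(s,0)=\exp(sY_n),\qquad h_n(s,1)=\exp(sE)\exp(sY_{n+1}),$$
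$$h_n(0,t)=1,\qquad h_n(1,t)=\exp(-nE).$$
These formulas agree at the corners and give loops with a common Lipschitz bound. By the Arzel\`a--Ascoli theorem, each such loop is within half the injectivity radius of one of finitely many smooth loops. Those bound smooth discs, since $K$ is simply connected. Using geodesic homotopies, we can therefore extend the $h_n$ to the square with a common Lipschitz constant $c_1=c_1(K)$. Put
$$f\big(m+s+i(n+t)\big)=\exp(snE)\,h_n(s,t)\qquad(m,n\in\Z,\ \ s,t\in[0,1]).$$
The definitions agree on common edges. Within a square both inequalities hold with $c=c_1+1$, because $|y-n|\le1$ there. The general case follows from the triangle inequality.\qed

The second lemma lets a cyclic fibre fill up a nonabelian group.

\begin{Lemm}\label{fill}
Let $\eps,\eps'>0$ and $N_1\ge1$. For every sufficiently large multiple $N$ of $N_1$ there is a map $\gamma:\tG_N\to K$ such that, for all $g$,

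{\rm (i)} $\gamma(ug)$ and $\gamma(vg)$ are within $\eps'$ of $\gamma(g)$;

{\rm (ii)} the set $\{\gamma(w^{jN_1}g):j\in\Z\}$ is $\eps$-dense in $K$.
\end{Lemm}

\pf Let $\rho(y)=\max(0,1-2|y|)$, and on $\R^2\times\R/\Z$ set
$$\psi(x,y,\theta)=\sum_{n\in\Z}\Big(\rho(y-n)\cos2\pi(\theta-nx)+\rho(y-n-\tfrac12)\cos4\pi(\theta-nx)\Big).$$
Only terms with $|y-n|\le1$ contribute. Hence $\psi$ is uniformly Lipschitz along each of the three flows
$$(x+s,\,y,\,\theta+sy),\qquad(x,\,y+s,\,\theta),\qquad(x,\,y,\,\theta+s).$$
For fixed $x,y$, the function $\psi$ is a sum of two different harmonics in $\theta$ whose amplitudes add up to $1$. Its mean is $0$ and its mean square is at least $1/4$. So its range contains an interval of length $1/2$.

Choose a smooth curve $\lambda:\R\to K$ of period $1/2$ whose image is $\eps/2$-dense. Let $u$ and $v$ act by the first two flows at time $N^{-1/2}$. Then $w$ acts by $\theta\mapsto\theta+1/N$, so this is an action of $\tG_N$. Put $\gamma(g)=\lambda(\psi(g\cdot0))$. The distances in (i) are $O(N^{-1/2})$, and the set in (ii) is $(\eps/2+O(N_1/N))$-dense. The constants depend only on $\lambda$.\qed
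\epk

\bpk\label{suff} {\bf Sufficiency.}
Assume (i) and (ii) of the theorem and let $\eps>0$. Take a maximal torus $T$ whose Lie algebra $\mathfrak t$ contains $F_0$. Write $F_0=F_c+F'$, with $F_c$ central and $F'\in\mathfrak t'=\mathfrak t\cap[\mathfrak k,\mathfrak k]$. By (ii), $\exp(\tau F_c)$ lies in the centre of $[K,K]$, which is finite. The elements $Y\in\mathfrak t'$ for which $\exp(\tau Y)$ has finite order are dense in $\mathfrak t'$. So we can write
$$F_0=F_1+E,\qquad F_1\in\mathfrak t,\quad E\in\mathfrak t',\quad c|E|^{1/2}\le\eps/2,\quad \exp(\tau_1F_1)=1,$$
for some $\tau_1>0$, with $c$ as in Lemma~\ref{ss}. Choose a large integer $N_1$ and steps $a,b\le\eps$ with $N_1ab=\tau_1$.

Let $\zeta\in\C$ lift an element of $S$. In the model (\ref{mod}) with curvature $F_1$, the maps $U_a$ and $V_b$ define an action of $\tG_{N_1}$. The orbit of $(\zeta,1)$ gives a map $f_1:\tG_{N_1}\to T$ with
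$$f_1(ug)=\exp(a\,y(g)F_1)f_1(g),\qquad f_1(vg)=f_1(g),$$
where $y(g)={\rm Im}(\zeta+\bar g)$. Let $f_2$ be the map of Lemma~\ref{ss} for $E$. Let $N$ and $\gamma$ be given by Lemma~\ref{fill} with $\eps'=\eps\min(a,b)/2$, and regard $f_1$ as a function on $\tG_N$. Send $(g,\zeta)\in\tilde A$ to the point of $P$ represented in the model for $F_0$ by
$$\big(\zeta+\bar g,\ \ f_1(g)\,f_2(\zeta+\bar g)\,\gamma(g)\big).$$

Since $f_1(g)$ commutes with $\exp(a\,y(g)E)$ and $d_K$ is bi-invariant, this map satisfies (ii) of Lemma~\ref{crit} with constant $\eps$. Replacing $g$ by $w^{jN_1}g$ does not change the factors $f_1$ and $f_2$. So the map also satisfies (i) of that lemma. Letting $\eps\to0$ completes the proof of Theorem~\ref{YM}.\qed
\epk

\bpk {\bf Remarks.}
1. Condition (ii) is automatic if the centre of $K$ has dimension at most $1$. It is also automatic for Yang--Mills fields on an elliptic curve. There we take $\tau$ to be the area, so that $\tau\beta$ is, up to sign, the degree of the line bundle given by $\chi$. In contrast, the $U(1)^2$-field on $\C$ with constant curvature $(i,i\sqrt2)$ is not a limit of Heisenberg covers.

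2. Let $K=U(1)$ and let $F\ne0$ be constant. Then a {\em given} sequence of Heisenberg covers, with steps tending to $0$, converges to the field if and only if $N_na_nb_nF\in2\pi i\Z$ for all large $n$. Necessity is part of the theorem. For sufficiency use only the factor $f_1$ of \ref{suff}, with $F_1=F$. It maps each fibre onto a coset of the group generated by $\exp(a_nb_nF)$, and these cosets become dense. Zilber's limit over the affine line is the case $a=b=N^{-1/2}$, $F=2\pi i$.
\epk

\section{Arbitrary gauge fields}

\bpk\label{groups} {\bf The groups.}
Let $\Phi$ be the free group on $u_1,\dots,u_r$. Let $\Phi_m$ consist of those elements of $[\Phi,\Phi]$ which act trivially in every action of $\Phi$ on at most $m$ points, and put
$$\tG^{(m)}=\Phi/\Phi_m .$$
There are only finitely many homomorphisms from $\Phi$ to the symmetric group $\Sym(m)$. So $\tG^{(m)}$ is an extension of $\Z^r$ with finite kernel. It maps onto $\tG^{(m')}$ for $m'\le m$.

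A {\bf $d$-sheeted grid} is a $\Phi$-set $\Gamma$ with an equivariant $d$-to-one map onto $\Z^r$. We view it as a graph with an edge $(z,j)$ from $z$ to $u_jz$. A {\bf lattice field} on $\Gamma$ is an arbitrary function $\alpha(z,j)\in K$ on the edges. The fibre product
$$\Gamma^{(m)}=\Gamma\times_{\Z^r}\tG^{(m)},$$
with the diagonal action, is again a grid. Its number of sheets depends only on $r,d,m$. We denote the pull-back of $\alpha$ to $\Gamma^{(m)}$ by the same letter.

\begin{Prop}\label{key}
For every compact connected Lie group $K$, every $d$ and every $\eps>0$ there is a number $m_0=m_0(r,K,d,\eps)$ with the following property. If $m\ge m_0$ and $\alpha$ is any lattice field on any $d$-sheeted grid $\Gamma$, then there is a map $f:\Gamma^{(m)}\to K$ such that
$$d_K\big(f(u_jz),\ \alpha(z,j)f(z)\big)\le\eps\qquad\mbox{for all edges }(z,j).$$
\end{Prop}

The proof occupies the next three paragraphs.
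\epk

\bpk {\bf A finite model of $K$.}
The following is essentially known; compare [GG] and [KN]. Here $K$ need not be connected.

\begin{Lemm}\label{hall}
Let $\eps>0$. For every sufficiently large $l$ divisible by the number of components of $K$, there is a map $\kappa:\{1,\dots,l\}\to K$ with $\eps$-dense image and the following property. For each $k\in K$ there are $\sigma_k,\sigma_k'\in\Sym(l)$ such that, for all $i$,
$$d_K(\kappa(\sigma_ki),\,k\kappa(i))\le\eps,\qquad d_K(\kappa(\sigma'_ki),\,\kappa(i)k)\le\eps .$$
\end{Lemm}

\pf Normalise the Haar measure of $K$ to have mass $1$. Partition the identity component into finitely many Borel sets of positive measure and diameter at most $\eps/4$. By connectedness, we can list them, with repetitions, so that consecutive sets have intersecting closures. Divide each set into parts of positive measure, one for each of its occurrences.

Now go along the list, cutting off successive pieces of measure $1/l$. For large $l$ each piece lies within two consecutive parts. Translating to the other components, we get a partition of $K$ into $l$ sets $K_i$ of equal measure and diameter at most $\eps/2$. Choose $\kappa(i)\in K_i$.

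By invariance of the measure, the union of any $n$ of the sets $kK_i$ meets at least $n$ of the $K_i$. Hall's marriage theorem gives a permutation $\sigma_k$ such that $kK_i$ meets $K_{\sigma_ki}$ for all $i$. The same argument applies to right translations.\qed
\epk

\bpk {\bf One colour.}
Fix $\eps>0$ and an integer $R\ge{\rm diam}(K)/\eps$. Tile $\Z^r$ by cubes with $2R+2$ points on a side. Colour the cubes with $2^r$ colours according to the parities of their positions. For a cube $C$, let $C^+$ be its $(R+1)$-neighbourhood in the sup-distance. The sets $C^+$ for cubes of one colour are disjoint. An edge of a grid gets the colour of the cube above which it starts.

\begin{Lemm}\label{colour}
There is $m=m(r,K,d,\eps,R)$ such that for every colour, and every lattice field $\alpha$ on a $d$-sheeted grid $\Gamma$, there is a map $f:\Gamma^{(m)}\to K$ with
$$\begin{array}{ll}
d_K(f(u_jz),\alpha(z,j)f(z))\le\eps&\mbox{on edges of this colour},\\[2pt]
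d_K(f(u_jz),f(z))\le\eps&\mbox{on all other edges}.
\end{array}$$
\end{Lemm}

\pf Take $l$, $\kappa$ and $\sigma_k$ from Lemma~\ref{hall}, put $I=\{1,\dots,l\}$, and let $m=dl(4R+4)^r$. Fix a cube $C$ of the given colour. For an edge $(z,j)$ of $\Gamma$, let $\sigma(z,j)$ be $\sigma_{\alpha(z,j)}$ if $z$ lies above $C$, and the identity otherwise.

Let $\Omega$ be the product of $I$ with the part of $\Gamma$ above $C^+$. It has $m$ elements. The formula
$$u_j(z,i)=(u_jz,\ \sigma(z,j)i),$$
used when both $z$ and $u_jz$ lie above $C^+$, defines partial injections of $\Omega$. Complete them to permutations. This gives an action of $\Phi$ on $\Omega$, in which $\Phi_m$ acts trivially.

Consider a closed path in the part of $\Gamma^{(m)}$ above $C^+$. It spells a word of $\Phi_m$. As the path stays above $C^+$, the action of this word along the path uses only the original partial injections and their inverses. Hence the product of the permutations $\sigma(z,j)^{\pm1}$ along the path is trivial. Choosing an initial value in each connected component, we therefore obtain a function $i(z)\in I$ on this part of $\Gamma^{(m)}$ such that
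$$i(u_jz)=\sigma(z,j)\,i(z)$$
along all its edges.

We now cut this solution off, using the connectedness of $K$. Write $\kappa(i)=\exp Y_i$ with $|Y_i|\le{\rm diam}\,K$. If $z$ lies above a point of $C^+$ at distance $n$ from $C$, put
$$f(z)=\exp\big(\rho(z)Y_{i(z)}\big),\qquad \rho(z)=\min\Big(1,\frac{R+1-n}{R}\Big).$$
Do this for every cube of the given colour, and put $f=1$ elsewhere.

If an edge starts above $C$, then $\rho=1$ at both ends, and the first inequality is that of Lemma~\ref{hall}. Along any other edge with both ends above $C^+$, the function $i$ is constant and $\rho$ changes by at most $1/R$. So $f$ changes by at most $\eps$. On each remaining edge, $f=1$ at both ends.\qed
\epk

\bpk {\bf Proof of Proposition~\ref{key}.}
Apply Lemma~\ref{colour} to the colours in turn, with $\eps_0=2^{-r}\eps$ in place of $\eps$ and with one fixed tiling. Start with $\Gamma_0=\Gamma$ and $\alpha_0=\alpha$. At stage $n=1,\dots,2^r$, the lemma for $(\Gamma_{n-1},\alpha_{n-1})$ and the $n$-th colour gives a number $m_n$ and a map $f_n$ on $\Gamma_n=\Gamma_{n-1}^{(m_n)}$. Define a lattice field on $\Gamma_n$ by
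$$\alpha_n(z,j)=f_n(u_jz)\inv\,\alpha_{n-1}(z,j)\,f_n(z).$$
On edges of the $n$-th colour we have $d_K(\alpha_n,1)\le\eps_0$. On the other edges, bi-invariance gives $d_K(\alpha_n,1)\le d_K(\alpha_{n-1},1)+\eps_0$. So after the last stage $d_K(\alpha_{2^r},1)\le\eps$ on every edge.

Pull all the $f_n$ back to $\Gamma_{2^r}$ and put $f=f_1f_2\cdots f_{2^r}$. Then
$$f(u_jz)\inv\alpha(z,j)f(z)=\alpha_{2^r}(z,j),$$
which is the required inequality on $\Gamma_{2^r}$.

By induction, the numbers $m_n$ and the numbers of sheets of the $\Gamma_n$ depend only on $r,K,d,\eps$. For $m\ge m_0=\max m_n$, the quotient maps $\tG^{(m)}\to\tG^{(m_n)}$ give an equivariant map $\Gamma^{(m)}\to\Gamma_{2^r}$ over $\Gamma$. Pulling $f$ back along it finishes the proof.\qed
\epk

\bpk\label{main} {\bf The universal sequence.}
There are countably many compact connected Lie groups up to isomorphism. List them as $K_1,K_2,\dots$, each with a fixed bi-invariant metric. For $n\ge2$ choose $m(n)\ge4$ so that $m(n)\ge m_0(r,K_i,d,n^{-2})$ for all $i,d\le n$. Put
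$${\cal G}_n=\tG^{(m(n))}\times\Sym(n!),$$
with distinguished elements $(u_j,1)$. This is an extension of $\Z^r$, whose kernel we denote by $H_n$. It depends only on $r$ and $n$. Given a frame on $M$, choose any steps in $[1/n,2/n]$ and let $X_n$ be the structure of \ref{constr} for ${\cal G}_n$. The group $H_n$ acts on $X_n$ by the definable deck transformations $(x,t)\mapsto(x,ht)$.

\begin{Theo}\label{univ}
Let $M$ be a smooth connected complex quasi-projective variety of positive dimension, with any frame. The $X_n$ are irreducible presmooth Zariski structures, none of which is interpretable in an algebraically closed field.

Every gauge field $P$ over $M$, with any nontrivial compact connected structure group $K$, is a fibrewise Hausdorff limit of the $X_n$. Moreover, the injections $\iota_n$ and maps $h_n:K\to H_n$ can be chosen so that
$$\sup_{k\in K,\ z\in X_n}d_K\big(\iota_n(h_n(k)z),\ \iota_n(z)k\big)\to0 .$$
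\end{Theo}

\pf Send $u_1,u_2$ to two generating reflections of the dihedral group of order $8$ in $\Sym(4)$, and send the other $u_j$ and the factor $\Sym(n!)$ to $1$. As $m(n)\ge4$, this defines a homomorphism on ${\cal G}_n$. It takes $H_n$ into the centre of the dihedral group. So no lifts of the first two basis vectors commute, and the extension does not split. The first assertion follows from Proposition~\ref{zar}.

Any two bi-invariant metrics on $K$ are Lipschitz equivalent, so we may assume that $K=K_i$ with its listed metric. Let $d=\deg\phi$ and $n\ge\max(2,i,d)$. Choose a point $q(x)$ in the fibre of $P$ over each $x\in B$.

For each $\zeta\in S$ we define a $d$-sheeted grid $\Gamma_\zeta$ with a lattice field. Its fibre above ${\bf m}\in\Z^r$ is $\phi\inv(\zeta+\sum m_ja_je_j)$ if this point lies in $D$, and a set of $d$ auxiliary points otherwise. If the segment joining two neighbouring lattice points lies in $D$, let $u_j$ act between their fibres by path lifting, and define $\alpha$ by
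$$U^j_{a_j}\,q(x)=q(u_jx)\,\alpha(x,j).$$
If it does not, let $u_j$ act by any bijection and put $\alpha=1$. Proposition~\ref{key} gives a map $f_\zeta:\Gamma_\zeta^{(m(n))}\to K$ with error at most $n^{-2}$ on every edge.

By Lemma~\ref{hall} there are $\eps_n\to0$ such that, for large $n$, its conclusion holds with $l=n!$ and $\eps=\eps_n$. Let $\kappa$ be the map it provides. A point of $X_n$ is a tuple $z=(x,g,\sigma,\zeta)$, where $(g,\sigma)\in{\cal G}_n$, $\zeta\in S$ and $\phi(x)=\zeta+\bar g$. Then $(x,g)$ is a vertex of $\Gamma_\zeta^{(m(n))}$, and we set
$$f_n(z)=q(x)\,f_\zeta(x,g)\,\kappa(\sigma(1)).$$

As $\sigma$ varies, the last factor runs through an $\eps_n$-dense subset of $K$. Parallel transport commutes with the right action of $K$, and $u_j$ does not change $\sigma$. Hence
$$d_K\big(f_n(u_jz),\,U^j_{a_j}f_n(z)\big)\le n^{-2}\le a_j/n$$
whenever $u_jz$ is defined. Lemma~\ref{crit}, applied with $\max(\eps_n,1/n)$, gives the convergence.

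Finally put $h_n(k)=(1,\sigma_k')$, with $\sigma'_k$ from Lemma~\ref{hall}. Then $f_n(h_n(k)z)$ is within $\eps_n$ of $f_n(z)k$, and $\iota_n$ is uniformly close to $f_n$.\qed
\epk

\bpk\label{disc} {\bf Disconnected groups.}
Theorem~\ref{univ} holds for every compact Lie group $K$ of positive dimension, with the same groups ${\cal G}_n$, once $B$ is replaced by a finite covering.

Let $K^0$ be the identity component of $K$, and let $B'$ be a connected component of $(P|_B)/K^0$. It is a finite covering of $B$, so it is an algebraic variety, finite and \'etale over $D$, by the Riemann existence theorem. Construct $X_n$ from $B'\to D$, lift paths to $B'$ in the definition of $u_{j,s}$, and map $X_n$ to $M$ through $B$.

The preimage of $B'$ in $P$ is a principal $K^0$-bundle over $B'$, and it is preserved by parallel transport. Choose the points $q(x)$, $x\in B'$, in this bundle. The lattice fields then take values in $K^0$, so Proposition~\ref{key} applies. The map $\kappa$ of Lemma~\ref{hall} is taken for the whole group $K$, which is possible for large $n$ because $l=n!$. The rest of the proof, including that of Lemma~\ref{crit}, is unchanged.
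\epk

\bpk {\bf Comments.}
1. The theorem includes Dirac monopoles on $\PP^1$ and $SU(2)$-instantons on $\C^2$. In these cases parallel transport is approximated by definable bijections. It also covers all gauge fields over compact Riemann surfaces of any genus.

2. The maps $h_n$ are not claimed to be homomorphisms. So there is no conflict with Turing's theorem [T], by which a compact connected Lie group approximable by finite groups is abelian.

3. The injections $\iota_n$ depend on the gauge field. They are chosen orbit by orbit, and we do not claim that they are measurable. Theorem~\ref{univ} shows that an abstract sequence of Zariski geometries does not in general determine its Hausdorff limit, or even the gauge group. Theorem~\ref{YM} describes exactly what the Heisenberg relations do determine: the Yang--Mills equation and the quantisation of the abelian part of the curvature.
\epk

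\section*{References}

\begin{description}
\item[{[AB]}] M.~F.~Atiyah and R.~Bott, {\em The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London A 308 (1983), 523--615.

\item[{[BK]}] L.~Borsten and H.~Kim, {\em Discrete approximations to $U(1)$ principal bundles in abelian gauge theory}, arXiv:2512.22114.

\item[{[G]}] M.~Gromov, {\bf Asymptotic invariants of infinite groups}, LMS Lecture Note Series 182, Cambridge University Press, 1993.

\item[{[GG]}] L.~Yu.~Glebsky and E.~I.~Gordon, {\em On approximation of topological groups by finite algebraic systems}, arXiv:math/0201101.

\item[{[HZ]}] E.~Hrushovski and B.~Zilber, {\em Zariski geometries}, J. Amer. Math. Soc. 9 (1996), 1--56.

\item[{[KN]}] D.~Kerr and P.~Nowak, {\em Residually finite actions and crossed products}, Ergodic Theory Dynam. Systems 32 (2012), 1585--1614.

\item[{[P]}] B.~Poizat, {\bf Stable groups}, American Mathematical Society, 2001.

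\item[{[S]}] D.~Sustretov, {\em Elimination of generalised imaginaries and Galois cohomology}, arXiv:1312.2273.

\item[{[SSZ]}] V.~Solanki, D.~Sustretov and B.~Zilber, {\em Quantum harmonic oscillator as Zariski geometry}, arXiv:0909.4415.

\item[{[T]}] A.~M.~Turing, {\em Finite approximations to Lie groups}, Ann. of Math. 39 (1938), 105--111.

\item[{[Z]}] B.~Zilber, {\em Non-commutative Zariski geometries and their classical limit}, Confluentes Math. 2 (2010), 265--291. Section numbers refer to arXiv:0707.0780.

\item[{[Z1]}] B.~Zilber, {\bf Zariski geometries: geometry from the logician's point of view}, LMS Lecture Note Series 360, Cambridge University Press, 2010.

\item[{[Z2]}] B.~Zilber, {\em Approximation of structures: local and global}, arXiv:2604.00720.
\end{description}

\end{document}
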